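\documentclass[10pt]{article}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\fin}{\hfill$\triangledown\triangledown\triangledown$}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\val}{val}

\begin{document}
\title{Data-Driven Stabilization of Linear Discrete-Time Delay Systems:\\ An Exact Criterion and Its Limits}
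\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Available data-driven designs for linear systems with time-varying state and input delays rest on sufficient conditions. We give a necessary and sufficient one: a static state feedback stabilizes all systems consistent with noisy data, for all bounded delay sequences, if and only if it arises from some level of a hierarchy of linear matrix inequalities. No rank condition is assumed, and the delays during the experiment may be unknown and time-varying. The resulting procedure returns a stabilizing gain whenever one exists. We then prove that no exact finite test can replace it. For every positive delay bound, the existence of a stabilizing gain is undecidable, even for a single input and noise-free data that determine the system.
\end{abstract}

\section{Introduction}
Direct data-driven control computes a feedback gain from recorded trajectories without first fitting a model. For linear systems without delays, explicit design formulas are available \cite{DPT}. It is also known exactly when noise-free data are informative for stabilization \cite{vW20}, and when noisy data are informative for quadratic stabilization \cite{vW22,BDT}.

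Rueda-Escobedo, Fridman and Schiffer \cite{RFS} extended this approach to systems with time-varying state and input delays. Their main results, Theorems 4.2 and 5.3 in \cite{RFS}, give linear matrix inequalities (LMIs) with a tuning parameter that are sufficient for stabilization. They assume that the data matrix has full row rank and that the delays are constant, and known or identifiable, while the data are recorded. Later work has concentrated on constant delays. An unknown delay is treated in \cite{PSM}. For a known input delay and feedback with memory, exact conditions for \emph{quadratic} stabilization are given in \cite{ANT25,DNPD}, and \cite{ANT26} adds a performance bound. For an unknown constant input delay, \cite{DNPD} gives a sufficient condition. None of these results characterizes stabilization itself under time-varying delays.

When the model is known, a system with time-varying delays is a switched system \cite{HDI}. Stability of switched systems is characterized by hierarchies of LMIs \cite{LD}, and so is their stabilizability by piecewise linear feedback \cite{ADG}. Boundedness of their trajectories is undecidable \cite{BT}, and this carries over to delay systems with a given delay-dependent feedback \cite{JDD}. These arguments do not apply to asymptotic stability. Static output feedback stabilization without switching is NP-hard \cite{ACNT}, but it is decidable by quantifier elimination \cite{Tarski}. To our knowledge, undecidability of static linear state feedback stabilization has not been shown for either delay systems or systems under arbitrary switching.

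This paper makes the following contributions.
\begin{enumerate}
\item We describe all closed loops that are consistent with noisy data when the delays in the experiment are unknown and time-varying. The rank condition is replaced by a range condition, which is necessary.
\item We characterize all stabilizing gains by a hierarchy of LMIs, with an explicit level in terms of decay rate and overshoot. The gains of \cite[Thms.~4.2, 5.3]{RFS} appear at the lowest level.
\item We prove that, for every delay bound $\bar h\ge1$, no algorithm decides whether a stabilizing gain exists. Hence no finite system of linear, bilinear or polynomial inequalities computed from the data is exact.
\end{enumerate}

Section~\ref{S:setting} states the problem, and Section~\ref{S:rep} derives the data-based representation. The exact criterion is in Section~\ref{S:design} and the undecidability result in Section~\ref{S:limits}. An example and conclusions follow in Sections~\ref{S:ex} and~\ref{S:con}. All proofs are collected in the Appendix.

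\subsection{Notation}
We write $\|\cdot\|$ for the Euclidean norm and the matrix norm it induces, $A^\dagger$ for the Moore--Penrose inverse, and $\col$ for vertical stacking. Inequalities between symmetric matrices refer to definiteness, and $\star$ marks a block fixed by symmetry. A linear combination is \emph{absolutely convex} if the moduli of its coefficients sum to at most one.

\section{Considered Systems, Data and Objectives}\label{S:setting}
We study the system
\begin{equation}\label{sys}
x(k+1)=A_0x(k)+A_1x(k-h_1(k))+Bu(k-h_2(k)),
\end{equation}
with $x(k)\in\R^n$ and $u(k)\in\R^m$. The delay pair $\omega(k)=(h_1(k),h_2(k))$ varies arbitrarily in $\Omega=\{0,\dots,\bar h\}^2$, where $\bar h\ge1$ is known. The matrix $Z=[B\;A_1\;A_0]$ is constant and unknown. A gain $K$ \emph{stabilizes} $Z$ if, with $u(k)=Kx(k)$ for $k\ge-\bar h$, the state tends to zero for every initial history and every delay sequence.

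The data are $T$ samples from one or several experiments. Sample $t$ consists of the measurements $x(k_t+1)$ and $x(k_t-j)$, $u(k_t-j)$ for $0\le j\le\bar h$. Let $X_+$ have the columns $x(k_t+1)$. For a delay hypothesis $\eta=(\eta_1,\dots,\eta_T)\in\Omega^T$, let $W_\eta$ have the columns
\[
\col\big(u(k_t-h_2),\,x(k_t-h_1),\,x(k_t)\big),\qquad (h_1,h_2)=\eta_t .
\]

\begin{assumption}\label{A:main}
A set $\mathcal H\subseteq\Omega^T$ and a number $\alpha\ge0$ are known such that the true system satisfies $\|X_+-ZW_\eta\|\le\alpha$ for some $\eta\in\mathcal H$.
\end{assumption}

This is the noise bound of \cite[Thm.~5.3]{RFS}, where $\mathcal H$ consists of one constant sequence. The choice $\mathcal H=\Omega^T$ means that nothing is known about the delays. The systems consistent with the data form the set
\[
\Sigma=\bigcup_{\eta\in\mathcal H}\Sigma_\eta,\qquad \Sigma_\eta=\{Z:\|X_+-ZW_\eta\|\le\alpha\}.
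\]
As in \cite{vW20}, the data are called \emph{informative} if one gain stabilizes every $Z\in\Sigma$.

\begin{problem}\label{P:main}
Characterize informative data, and find a stabilizing gain whenever one exists.\fin
\end{problem}

\section{Data-Based Representation of the Consistent Closed Loops}\label{S:rep}
Put $\xi(k)=\col(x(k),\dots,x(k-\bar h))$ and $\bK=\diag(K,I_n,I_n)$. The closed loop reads
\begin{equation}\label{cl}
\xi(k+1)=\A_{\omega(k)}\xi(k),\qquad \A_\omega=\Pi+EZ\bK C_\omega .
\end{equation}
Here $\Pi$ is the block down-shift, $E=\col(I_n,0,\dots,0)$, and $C_\omega\xi(k)=\col(x(k-h_2),x(k-h_1),x(k))$. From the data, define
\[
\hat Z_\eta=X_+W_\eta^\dagger,\qquad S_\eta=\alpha^2I_n-X_+(I_T-W_\eta^\dagger W_\eta)X_+^\top,\qquad R_\eta=\big((W_\eta W_\eta^\top)^\dagger\big)^{1/2}.
\]
Let $\mathcal H_0=\{\eta\in\mathcal H:S_\eta\ge0\}$ and $\mathcal D=\{\Delta\in\R^{n\times(m+2n)}:\|\Delta\|\le1\}$.

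\begin{proposition}[Closed-Loop Representation]\label{Pr:rep}
For $\eta\in\mathcal H$, the set $\Sigma_\eta$ is nonempty if and only if $\eta\in\mathcal H_0$. In that case, every gain that stabilizes all of $\Sigma_\eta$ satisfies
\begin{equation}\label{range}
\im\bK\subseteq\im W_\eta ,
\end{equation}
and every gain with \eqref{range} satisfies
\begin{equation}\label{param}
\{Z\bK:Z\in\Sigma_\eta\}=\{(\hat Z_\eta+S_\eta^{1/2}\Delta R_\eta)\bK:\Delta\in\mathcal D\}.
\end{equation}
\fin
\end{proposition}

Thus the closed loops of interest form a compact set, even if $\Sigma$ is unbounded. The number of hypotheses can grow exponentially with $T$, an obstacle already noted in \cite[Sec.~5.1]{RFS}. For noise-free data it can be avoided.

\begin{proposition}[Unknown Time-Varying Delays]\label{Pr:count}
Let $\alpha=0$ and $\mathcal H=\Omega^T$. Then $\mathcal H$ can be replaced, without changing $\Sigma$, by a subset with at most $(\bar h+1)^{2(m+2n)}$ elements. For fixed $n$, $m$ and $\bar h$, this subset is found in $O(T)$ arithmetic operations.\fin
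\end{proposition}

\section{Exact Data-Driven Formulas for Stabilization}\label{S:design}
We combine Lyapunov matrices that depend on past delays \cite{LD}, the slack variable of \cite{OBG}, and Petersen's lemma as used in \cite{BDT,DNPD}. The system matrices are constant while the delays vary. To exploit this, we cover the uncertainty set by small cells and give each cell its own Lyapunov matrices. Coverings of this kind are used for switching controllers in \cite{SHW}.

A \emph{level} is a pair $(N,r)$ with an integer $N\ge0$ and $0<r\le1$. Fix a finite set $\mathcal D_r\subset\mathcal D$ such that every point of $\mathcal D$ is within distance $r$ of it, with $\mathcal D_1=\{0\}$. A \emph{cell} is a pair $c=(\eta,\Delta_c)\in\mathcal H_0\times\mathcal D_r$, and its center is $Z_c=\hat Z_\eta+S_\eta^{1/2}\Delta_cR_\eta$. For $w=(\omega_1,\dots,\omega_N)\in\Omega^N$ and $\omega\in\Omega$, write $w'=(\omega_2,\dots,\omega_N,\omega)$. Both words are empty if $N=0$.

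For each $c$ and $w$, let $\Theta_{c,w}$ be a square tuning matrix of order $n(\bar h+1)$. The decision variables are $Y\in\R^{n\times n}$, $L\in\R^{m\times n}$, $Q_\eta\in\R^{T\times3n}$, matrices $P_{c,w}>0$ and scalars $\lambda_{c,w,\omega}>0$. With $\bL=\diag(L,Y,Y)$ and $G_{c,w}=(I_{\bar h+1}\otimes Y)\Theta_{c,w}$, consider
\begin{gather}
W_\eta Q_\eta=\bL,\label{eq}\\
\begin{bmatrix}
P_{c,w'}-\lambda_{c,w,\omega}r^2ES_\eta E^\top & \Pi G_{c,w}+EZ_c\bL C_\omega\Theta_{c,w} & 0\\
\star & G_{c,w}+G_{c,w}^\top-P_{c,w} & (R_\eta\bL C_\omega\Theta_{c,w})^\top\\
\star&\star&\lambda_{c,w,\omega}I
\end{bmatrix}>0,\label{lmi}
\end{gather}
for all cells $c=(\eta,\Delta_c)$, all $w\in\Omega^N$ and all $\omega\in\Omega$. These conditions are linear in the decision variables.

\begin{theorem}[Exact Stabilization from Noisy Data]\label{T:main}
Let Assumption~\ref{A:main} hold.
\begin{enumerate}
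\item If \eqref{eq} and \eqref{lmi} hold at some level for some tuning matrices, then $Y$ is invertible and $K=LY^{-1}$ stabilizes every $Z\in\Sigma$.
\item Conversely, let $K$ stabilize every $Z\in\Sigma$. Then there are $M\ge1$ and $\rho\in(0,1)$ such that $\|\xi(k)\|\le M\rho^k\|\xi(0)\|$ for all $Z\in\Sigma$ and all delay sequences. For any such $M$, $\rho$ and any level with
\begin{equation}\label{level}
M\rho^{N+1}\le\tfrac12,\qquad r\le\frac{1-\rho^2}{4M^3},
\end{equation}
there are tuning matrices for which \eqref{eq} and \eqref{lmi} have a solution with $Y=I_n$ and $L=K$.\fin
\end{enumerate}
\end{theorem}

The level in \eqref{level} depends only on $M$ and $\rho$. The tuning matrices used in the proof are given by the explicit formula \eqref{gram}, which can also be evaluated at a trial gain.

\begin{corollary}[Complete Design Procedure]\label{C:alg}
Let the data and $\alpha$ be rational. Enumerate the levels $(N,1/j)$, $j=1,2,\dots$, together with all rational tuning matrices, and test \eqref{eq} and \eqref{lmi} for feasibility. This procedure stops if and only if the data are informative, and it then returns a gain that stabilizes every $Z\in\Sigma$.\fin
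\end{corollary}

\begin{remark}
At level $(0,1)$, the proof shows that a gain is obtained exactly when it satisfies \eqref{range} and each $\Sigma_\eta$ has a common Lyapunov function that is quadratic in $\xi$. The functional behind \cite[Thms.~4.2, 5.3]{RFS} is a positive definite quadratic form in $\xi$ whose increment is at most $-\epsilon\|x(k)\|^2$ on $\Sigma_\eta$, for some $\epsilon>0$. Adding a small multiple of $\sum_{j=1}^{\bar h}(\bar h+1-j)\|x(k-j)\|^2$ makes the increment negative definite in $\xi$. Hence every gain produced by those theorems appears at level $(0,1)$.\fin
\end{remark}

\section{Limits of Stabilization under Time-Varying Delays}\label{S:limits}
The procedure of Corollary~\ref{C:alg} does not stop on data that are not informative. One would prefer a single exact test, such as the LMI of \cite{vW20} for noise-free data without delays. The next result rules this out.

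\begin{theorem}[Undecidability]\label{T:und}
Fix any $\bar h\ge1$. No algorithm decides, given rational matrices $A_0$, $A_1$, $B$ with $m=1$, whether some gain stabilizes \eqref{sys}. Consequently, informativity of rational data is undecidable, even if $\alpha=0$, the delays in the experiments are known and constant, and $W_\eta$ has full row rank.\fin
\end{theorem}

For $\bar h=0$ the question is the stabilizability of $(A_0+A_1,B)$, which is decided by a rank test. The theorem therefore covers every delay bound for which it could hold.

\begin{corollary}[No Finite Exact Test]\label{C:nofinite}
Fix $\bar h\ge1$ and consider the data described in Theorem~\ref{T:und}.
\begin{enumerate}
\item No algorithm turns the data into a finite system of polynomial equations and inequalities, with real algebraic coefficients, that is solvable exactly when the data are informative.
\item The level needed in Theorem~\ref{T:main} is not bounded by any computable function of the data.
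\item Each fixed level fails on some informative data for all tuning matrices. The conditions of \cite[Thm.~4.2]{RFS} fail on some informative data for all values of their tuning parameter.\fin
\end{enumerate}
\end{corollary}

The proof starts from the infinite Post correspondence problem. An instance is a finite list of pairs $(p_i,p_i')$ of nonempty words over $\{1,2\}$. A solution is an infinite sequence of indices with $p_{i_1}p_{i_2}\cdots=p'_{i_1}p'_{i_2}\cdots$. The existence of a solution is undecidable \cite{Ruo,Fin}.

We pass through a single-input switched system
\begin{equation}\label{sw}
z(k+1)=F_{\sigma(k)}z(k)+g_{\sigma(k)}u(k),\qquad z(k)\in\R^d,\quad \sigma(k)\in\{1,\dots,q\}.
\end{equation}
Let $\nu=\bar h+1$. Call a row vector $\kappa$ \emph{admissible} if every finite product of the matrices $F_\sigma+g_\sigma\kappa$ has spectral radius below one. Call it \emph{strongly admissible} if, in some induced norm $\|\cdot\|_*$,
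\begin{equation}\label{strong}
\theta_\sigma:=\tfrac1\nu\|F_\sigma+\nu g_\sigma\kappa\|_*+\tfrac{\nu-1}{\nu}\|F_\sigma\|_*<1\qquad\text{for all }\sigma .
\end{equation}
This implies $\|F_\sigma+g_\sigma\kappa\|_*<1$. The stronger form is what absorbs the input delay.

\begin{lemma}[From Word Pairs to Switched Systems]\label{L:pcp}
From an instance one can compute a rational system \eqref{sw} with $d=11$ and the following properties. If the instance has no solution, a strongly admissible $\kappa$ exists. If it has a solution, no admissible $\kappa$ exists.\fin
\end{lemma}

\begin{lemma}[From Switched Systems to Delay Systems]\label{L:ring}
From a rational system \eqref{sw} one can compute a rational system \eqref{sys} with $m=1$ and the following properties. If a strongly admissible $\kappa$ exists, some gain stabilizes \eqref{sys}. If some gain stabilizes \eqref{sys}, an admissible $\kappa$ exists.\fin
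\end{lemma}

Lemma~\ref{L:pcp} by itself shows that static linear state feedback stabilization under arbitrary switching is undecidable in dimension $11$. The $3\times3$ encoding of word pairs goes back to \cite{Pat}, the use of infinite solutions to \cite{BC}, and the rank-one restart to \cite{BT}. The new element is a trade-off imposed on the gain. A marginally stable state can be damped at a rate of order $\delta^2$ only at the price of an amplification $1+|\delta|$ at each restart. This price can be paid exactly when the instance has no solution.

The main difficulty in Lemma~\ref{L:ring} is that the gain sees every internal state of the construction and could use these states as a memory. We remove this memory by averaging over delay sequences.

\section{Example: Stabilization without Identifiability}\label{S:ex}
Let $n=m=\bar h=1$ and $(A_0,A_1,B)=(1,0.1,1)$. Apply $u\equiv1$ from $x(-1)=x(0)=0$, with $h_1(1)=1$ and $h_1(2)=0$. This gives $x(1)=1$, $x(2)=2$ and $x(3)=3.2$. With $\alpha=0$ and $\mathcal H=\Omega^3$, the three samples state that
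\[
B=1,\qquad A_0=1\ \text{ or }\ A_0+A_1=1,\qquad 2A_0+A_1=2.2\ \text{ or }\ 2A_0+2A_1=2.2 .
\]
Hence $(A_0,A_1)\in\{(1,0.1),(1,0.2),(1.2,-0.2)\}$. None of these systems is asymptotically stable in open loop. Assuming constant delays, as in \cite{RFS}, would retain only the wrong model $(1,0.2)$.

The data are nevertheless informative. Take $K=-1/4$ and $y(k)=x(k)-x(k-1)$. Then
\[
x(k+1)=ax(k)-b(k)y(k),\qquad y(k+1)=(a-1)x(k)-b(k)y(k),
\]
where $a=A_0+A_1+K\in[0.75,0.95]$ and $|b(k)|=|h_1(k)A_1+h_2(k)K|\le0.45$. The function $\max\{|x|,\,|y|/(2-2a)\}$ contracts at each step by the factor $\max\{0.9+0.1a,\,0.95\}<1$. So $K$ stabilizes all three systems, and Theorem~\ref{T:main} produces it.

\section{Conclusions}\label{S:con}
We have characterized the static gains that stabilize all delay systems consistent with noisy data, without a rank condition and without knowledge of the delays in the experiment. A stabilizing gain can always be found when one exists, but its absence cannot in general be certified.

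Some limitations remain. The LMIs grow quickly with the level, and for noisy data the number of hypotheses can be exponential in $T$. The undecidability proof uses a state delay, a large state dimension and, for the data, several experiments. It does not settle whether stability for a \emph{given} gain is decidable, nor the case of dynamic controllers of unrestricted order.

\appendix
\section{Proofs}

\begin{proof}[Proof of Proposition~\ref{Pr:rep}]
Drop the index $\eta$, and put $D=Z-\hat Z$ and $V=WW^\top$. The two terms in $X_+-ZW=X_+(I-W^\dagger W)-DW$ have orthogonal row spaces. Hence $Z\in\Sigma_\eta$ if and only if $DVD^\top\le S$. This holds if and only if $S\ge0$ and $DV^{1/2}=S^{1/2}\Delta$ for some $\Delta\in\mathcal D$, which gives the first claim.

The matrix $V^{1/2}R$ is the orthogonal projector onto $\im W$. Under \eqref{range} we therefore have $D\bK=DV^{1/2}R\bK=S^{1/2}\Delta R\bK$. Conversely, $D=S^{1/2}\Delta R$ satisfies $DVD^\top\le S$ for every $\Delta\in\mathcal D$. This proves \eqref{param}.

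For the necessity of \eqref{range} we adapt an argument from \cite{vW20}. Let $Z\in\Sigma_\eta$ and $\phi^\top W=0$. Then $Z+v\phi^\top\in\Sigma_\eta$ for all $v\in\R^n$. Fix a constant delay pair $\omega$, write $\phi^\top\bK C_\omega=[c_0^\top\cdots c_{\bar h}^\top]$, and put $c(\zeta)=\sum_jc_j\zeta^{\bar h-j}$. Let $\Gamma(\zeta)$ be the monic characteristic matrix polynomial, of degree $\bar h+1$, of the closed loop of $Z$. The closed loop of $Z+v\phi^\top$ has the characteristic polynomial
\[
\det\big(\Gamma(\zeta)-vc(\zeta)^\top\big)=\det\Gamma(\zeta)-c(\zeta)^\top\operatorname{adj}\Gamma(\zeta)\,v .
\]
It is monic with all roots in the unit disc, so its coefficients are bounded in $v$. Hence $c^\top\operatorname{adj}\Gamma=0$, and $c=0$ because $\det\Gamma\not\equiv0$. Thus $\phi^\top\bK C_\omega=0$ for every $\omega$. Taking $\omega=(1,0)$ and $\omega=(0,1)$ gives $\phi^\top\bK=0$, which is \eqref{range}.
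\end{proof}

\begin{proof}[Proof of Proposition~\ref{Pr:count}]
Process the samples in order, keeping a list of partial hypotheses. Each has a nonempty affine set of solutions $Z$ and a rank, namely that of its regressor columns. A new sample offers $|\Omega|$ extensions of each hypothesis. If one of them leaves the solution set unchanged, keep only that one. Otherwise keep all extensions that have solutions. Each of these has a larger rank, since a regressor in the span of the earlier ones leaves the solution set unchanged or makes it empty.

In both cases the union of the solution sets is correct, and the sum of $|\Omega|^{m+2n-\mathrm{rank}}$ over the list does not increase. So the list never has more than $|\Omega|^{m+2n}$ entries, and the work per sample is independent of $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
We use Petersen's lemma \cite{Pet,BDT}. For symmetric $\Gamma$, the inequality $\Gamma+U\Delta V+(U\Delta V)^\top>0$ holds for all $\|\Delta\|\le1$ if and only if $\Gamma-\lambda UU^\top-\lambda^{-1}V^\top V>0$ for some $\lambda>0$.

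Suppose that $Y$ is invertible and $K=LY^{-1}$. Then $\bL C_\omega\Theta_{c,w}=\bK C_\omega G_{c,w}$, and \eqref{eq} is solvable if and only if \eqref{range} holds. For a cell $c$ and $\Delta\in\mathcal D$, put
\[
\A_{c,\omega}(\Delta)=\Pi+E\big(Z_c+rS_\eta^{1/2}\Delta R_\eta\big)\bK C_\omega .
\]
By a Schur complement and Petersen's lemma, \eqref{lmi} holds for some $\lambda_{c,w,\omega}$ if and only if
\begin{equation}\label{rob}
\begin{bmatrix}P_{c,w'}&\A_{c,\omega}(\Delta)G_{c,w}\\ \star&G_{c,w}+G_{c,w}^\top-P_{c,w}\end{bmatrix}>0\qquad\text{for all }\Delta\in\mathcal D .
\end{equation}

\emph{Sufficiency.} From \eqref{lmi}, $G_{c,w}+G_{c,w}^\top>P_{c,w}>0$. So $G_{c,w}$ is invertible, and hence so is $Y$. Since $G^\top P^{-1}G\ge G+G^\top-P$, inequality \eqref{rob} yields
\begin{equation}\label{lyap}
\A_{c,\omega}(\Delta)P_{c,w}\A_{c,\omega}(\Delta)^\top<P_{c,w'} .
\end{equation}
Let $Z\in\Sigma$. By \eqref{param} there are $c$ and $\Delta$ such that its closed-loop matrices are $\A_{c,\omega}(\Delta)$ for all $\omega$. The finitely many inequalities \eqref{lyap} for this pair remain true with $\varrho P_{c,w'}$ on the right, for some $\varrho<1$. Start from any word $w(0)$ and append the delays as they occur. The transition matrix $\Phi_k$ of \eqref{cl} then satisfies $\Phi_kP_{c,w(0)}\Phi_k^\top\le\varrho^kP_{c,w(k)}$, so $\Phi_k\to0$.

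\emph{Necessity.} By Proposition~\ref{Pr:rep}, \eqref{range} holds, and the consistent closed loops with their delay sequences are parametrized by the compact space $\mathcal H_0\times\mathcal D\times\Omega^{\mathbb N}$. Each point of this space has a $k\ge1$ with $\|\Phi_k\|<1/2$, and the same $k$ works in a neighborhood. By compactness, $k$ can be chosen below a fixed bound $k_*$. Every product can thus be cut into pieces of length at most $k_*$ and norm below $1/2$, with a remainder shorter than $k_*$. This gives $M$ and $\rho$.

Now let \eqref{level} hold, and fix a cell $c$. The matrices $\A_\omega=\A_{c,\omega}(0)$ belong to a consistent closed loop. For $w=(\omega_1,\dots,\omega_N)$ put
\begin{equation}\label{gram}
\Theta_{c,w}=P_{c,w}=I+\sum_{j=1}^N(\A_{\omega_N}\cdots\A_{\omega_j})(\A_{\omega_N}\cdots\A_{\omega_j})^\top .
\end{equation}
Then $P_{c,w}\le\beta I$ with $\beta=M^2/(1-\rho^2)$. With $\Phi=\A_\omega\A_{\omega_N}\cdots\A_{\omega_1}$ we have $\|\Phi\|\le1/2$, and so
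\[
\A_\omega P_{c,w}\A_\omega^\top=P_{c,w'}-I+\Phi\Phi^\top\le P_{c,w'}-\tfrac34I .
\]
In particular, $\|\A_\omega P_{c,w}\|\le\beta$. By \eqref{param}, the matrix $ES_\eta^{1/2}\Delta R_\eta\bK C_\omega$ is half the difference of two consistent closed-loop matrices, so its norm is at most $M$. Hence $\|\A_{c,\omega}(\Delta)-\A_\omega\|\le rM\le1/(4\beta)$. Replacing $\A_\omega$ by $\A_{c,\omega}(\Delta)$ therefore adds at most $(\frac12+\frac1{16})I$ to the left side, and \eqref{lyap} follows. For $Y=I$ we have $G_{c,w}=P_{c,w}$, and then \eqref{lyap} is equivalent to \eqref{rob}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:alg}]
The sets $\mathcal D_{1/j}$ can be chosen rational and computed. Each test then has real algebraic coefficients, so it can be decided, and a solution computed, by \cite{Tarski}. Since \eqref{lmi} is strict and \eqref{eq} does not involve the tuning matrices, these may be replaced by nearby rational ones. The claim follows from Theorem~\ref{T:main}.
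\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:pcp}]
\emph{Step 1: Encoding the words.} For a word $p$ with letters $b_1b_2\cdots$, put $\val(p)=\sum_jb_j4^{-j}$, and write $|p|$ for its length. Define
\[
H_i=\begin{bmatrix}1&\val(p_i)&-\val(p_i')\\0&4^{-|p_i|}&0\\0&0&4^{-|p_i'|}\end{bmatrix},\qquad \T_i\Xi=H_i\Xi H_i^\top\quad(\Xi\in\R^{3\times3}).
\]
Let $U_{jl}$ be the matrix units, $|\Xi|=\sum_{j,l}|\Xi_{jl}|$ and $\Xi^\circ=\Xi-\Xi_{11}U_{11}$. The absolute column sums of $H_i$ are at most $1$, $3/4$ and $3/4$. Therefore
\begin{equation}\label{contr}
\T_iU_{11}=U_{11},\qquad|\T_i\Xi|\le|\Xi|,\qquad|(\T_i\Xi)^\circ|\le\tfrac34|\Xi^\circ| .
\end{equation}
Put $\zeta=(0,1,1)^\top$, $\Xi_0=U_{11}-10^{-3}\zeta\zeta^\top$ and $f(\Xi)=\Xi_{11}+\Xi_{22}$. For a possibly empty index word $\iota=(i_1,\dots,i_t)$, let $\T_\iota=\T_{i_t}\cdots\T_{i_1}$, and let $p_\iota$, $p_\iota'$ be the corresponding concatenations. Since $H_{i_t}\cdots H_{i_1}\zeta=\col(\val(p_\iota)-\val(p'_\iota),4^{-|p_\iota|},4^{-|p'_\iota|})$, we obtain
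\[
f(\T_\iota\Xi_0)=1-10^{-3}e(\iota),\qquad e(\iota)=\big(\val(p_\iota)-\val(p'_\iota)\big)^2+16^{-|p_\iota|}\in(0,2).
\]
If $\iota$ is the prefix of length $t$ of a solution, then $e(\iota)\le2\cdot16^{-t}$.

If there is no solution, then $\gamma:=10^{-3}\inf_\iota e(\iota)>0$. Indeed, words with $e(\iota)\to0$ have lengths tending to infinity, so a subsequence converges to an infinite index sequence. Its two infinite words have the same value. They coincide, because base-$4$ expansions with digits $1$ and $2$ are unique.

\emph{Step 2: The switched system.} The state is $z=(y,\Xi)\in\R^2\oplus\R^{3\times3}$. In $\R^2$ let $v_1=(1,0)$, $v_2=(0,1)$ and $v_3=(1,1)$. Let $\ell_1=y_1-y_2/2$, $\ell_2=y_2-y_1/2$ and $\ell_3=(y_1+y_2)/2$. Then $\ell_j(v_j)=1$ and $|\ell_j(v_l)|=1/2$ for $j\ne l$. The modes $(z,u)\mapsto F_\sigma z+g_\sigma u$ are, for all signs and indices,
\[
\begin{array}{lll}
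\text{(M1)}\ \ (\ell_3+u)v_1, & \text{(M2)}\ \ (\ell_1-u)v_3, & \text{(M3)}\ \ (\ell_2-u)(v_2\pm\frac14U_{jl}),\\[3pt]
\text{(M4)}\ \ (\ell_1\pm u)\Xi_0,\quad & \text{(M5)}\ \ f(\Xi)v_1, & \text{(M6)}\ \ \T_i\Xi+uU_{11}.
\end{array}
\]

\emph{Step 3: The instance has a solution.} Suppose that $\kappa$ is admissible, and put $\delta=\kappa v_1$ and $\epsilon=\kappa v_2$. Three kinds of products restrict $\kappa$.
\begin{itemize}
\item (M4) followed by (M5) multiplies $v_1$ by $0.999(1\pm\delta)$. Hence $|\delta|<1/999$.
\item (M3) has the eigenvalue $1-\epsilon\mp\frac14\kappa U_{jl}$. Hence $|\kappa U_{jl}|<4\epsilon$ for all $j,l$, and $\epsilon>0$.
\item (M1) followed by (M2) multiplies $v_3$ by $(1+\delta+\epsilon)(1-\delta)$. Hence $\epsilon(1-\delta)<\delta^2$.
\end{itemize}
Thus $\delta\ne0$ and $|\kappa\Xi|\le8\delta^2|\Xi|$ for all $\Xi$. Let $t$ be the least integer with $16^{-t}\le|\delta|$. Then $t|\delta|\le0.004$.

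Starting from $v_1$, apply (M4) with the sign of $\delta$, then (M6) along the first $t$ indices of the solution, and then (M5). By \eqref{contr}, the feedback in (M6) changes the value $f(\T_\iota\Xi_0)\ge1-0.002|\delta|$ by at most
\[
\big((1+8\delta^2)^t-1\big)|\Xi_0|\le16t\delta^2|\Xi_0|\le0.07|\delta| .
\]
So $v_1$ is multiplied by at least $(1+|\delta|)(1-0.1|\delta|)>1$, which contradicts admissibility.

\emph{Step 4: The instance has no solution.} On $\R^{3\times3}$ define the norm
\[
\|\Xi\|_\diamond=\sup_\iota|f(\T_\iota\Xi)|+\gamma|\Xi^\circ| .
\]
By Step 1,
\[
|f(\Xi)|\le\|\Xi\|_\diamond\le2|\Xi|,\qquad\|\Xi_0\|_\diamond\le1-\tfrac\gamma2,\qquad\|\T_i\Xi\|_\diamond\le\|\Xi\|_\diamond-\tfrac\gamma4|\Xi^\circ| .
\]
Since $\T_i\Xi-s\,\Xi_{11}U_{11}=(1-s)\T_i\Xi+s\T_i\Xi^\circ$, it follows that
\begin{equation}\label{damp}
\|\T_i\Xi-s\,\Xi_{11}U_{11}\|_\diamond\le(1-s)\|\Xi\|_\diamond\qquad\text{for }0\le s\le\gamma/10 .
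\end{equation}
For small $\delta>0$ take
\[
\kappa z=\delta y_1+\tfrac12\delta^2y_2-\delta^3\Xi_{11},\qquad\chi=1+\delta+\delta^2 .
\]
Let the unit ball of $\|\cdot\|_*$ be the absolutely convex hull of the generators $\chi v_1$, $v_3$, $v_2\pm\frac14U_{jl}$ and the unit ball $\mathcal B$ of $\|\cdot\|_\diamond$. Operator norms can be evaluated on these generators.

For small $\delta$, the moduli of $\ell_j$ and of $\ell_j\pm\nu\kappa$ are largest at the generators built from $v_j$. Also, $|f|\le1$ on all generators. For (M1) to (M5), in this order, $\theta_\sigma$ is therefore at most
\[
\frac{1+\delta+\delta^2/2}{\chi},\qquad\chi(1-\delta)=1-\delta^3,\qquad1-\frac{\delta^2}2+\frac{\delta^3}4,\qquad\Big(1-\frac\gamma2\Big)\chi(1+\delta),\qquad\frac1\chi .
\]
For (M6), $F_\sigma$ maps all generators into $\mathcal B$. By \eqref{damp}, $F_\sigma+\nu g_\sigma\kappa$ maps $\mathcal B$ into $(1-\nu\delta^3)\mathcal B$, and it maps the other generators into $(\frac12+O(\delta))\mathcal B$. So $\theta_\sigma\le1-\delta^3$. All these bounds are below one for small $\delta$, which proves \eqref{strong}.
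\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:ring}]
Write $h=h_1$. We build a ring of stages in which the state delay selects the mode.

\emph{Step 1: Stages.} A stage turns an input signal $y$ into an output signal $y'$ with a latency $\tau\ge1$. Put $\nabla y(k)=\frac12(y(k-\nu)-y(k))$. There are three types:
\begin{align*}
\text{hold:}\quad&y'(k+\tau)=y(k-h(k)),\\
\text{selector:}\quad&y'(k+\tau)=\frac1{\bar h}\sum_{j=0}^{h(k)-1}V_1\nabla y(k-j-o)+\frac1{\bar h}\sum_{j=h(k)}^{\bar h-1}V_0\nabla y(k-j),\\
\text{port:}\quad&y'(k+1)=\col\Big(\frac1\nu\sum_{j=0}^{\bar h}y(k-j),\;u(k-h_2(k))\Big).
\end{align*}
A selector is specified by matrices $V_0$, $V_1$ and an offset $o\in\{0,2\nu\}$. We say that a stage \emph{emits} its right-hand side at time $k$. Every stage looks back fewer than $4\nu$ steps.

Any ring of such stages is a system \eqref{sys}. To see this, let $x(k)$ store $y'(k-3\nu),\dots,y'(k+\tau-1)$ for every stage. The claim is clear for holds and the port. For a selector, put
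\[
\varphi(k)=\tfrac12\sum_{i=0}^{\nu-1}\big(V_1y(k-i-o)-V_0y(k-i)\big),
\]
which is a linear function of $x(k)$. By telescoping, the selector emits
\[
\frac1{\bar h}\Big(\sum_{j=0}^{\bar h-1}V_0\nabla y(k-j)-\varphi(k)+\varphi(k-h(k))\Big),
\]
which is linear in $x(k)$ and $x(k-h(k))$. For any initial history the stored values are mutually consistent for $k\ge\bar h$, and the stage equations hold from then on.

\emph{Step 2: The ring.} A \emph{unit} is a hold followed by a selector or by the port. Let $J$ and $s_1,\dots,s_J\in\{\pm1\}$ be constants, to be fixed in Step 3. The ring consists of the following units, in this order, with $o=0$ unless stated otherwise.
\begin{enumerate}
\item $J$ \emph{sign} units on $\R^d$. The $a$-th has $V_0=I$ and $V_1=s_aI$.
\item One \emph{port} unit, with output in $\R^{d+1}$.
\item One \emph{entry} unit, with $V_0=0$ and $V_1p=\col(p,0)\in\R^{d+1}\times\R^d$.
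\item $J+q+2$ \emph{copy} units, with $V_0=V_1=I$ and $o=2\nu$.
\item $q$ \emph{mode} units. The $\sigma$-th has $V_0=I$ and $V_1\col(p,v)=\col(0,v+[F_\sigma\;g_\sigma]p)$.
\item One \emph{exit} unit, with $V_0=0$ and $V_1\col(p,v)=v$. Its output $y_0$ feeds the first sign unit.
\end{enumerate}
Let $n_s=2(2J+2q+5)$ be the number of stages, and put
\[
b=\nu n_s,\qquad\tau_1=3b,\qquad\tau_2=n_s(\tau_1+4\nu)+b .
\]
The port has latency $1$ and the entry hold has latency $4\nu$. The stages from the entry selector to the exit hold, inclusive, are called \emph{inner}. They have latency $\tau_1$, and their number is $n_i<n_s$. The remaining stages are called \emph{outer} and have latency $\tau_2$.

Let $\mu(k)\in\R^{n_\mu}$ collect the values, stored in $\xi(k)$, of the last coordinate of the outputs of the port and of the entry hold. The number $n_\mu$ depends only on $\bar h$.

\emph{Step 3: Choice of the signs.} We choose $J$ and the signs so that, for all $\Psi_0,\Psi_1\in\R^{n_\mu\times n_\mu}$,
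\begin{equation}\label{hull}
0\in\operatorname{conv}\{s_a\Psi^{(a)}:1\le a\le J\},\qquad\Psi^{(a)}=\Psi_0^{J-a}\Psi_1\Psi_0^{a-1}.
\end{equation}
If \eqref{hull} fails, separation gives a matrix $\Gamma$ with $s_a\operatorname{tr}(\Gamma\Psi^{(a)})>0$ for all $a$. These traces are $J$ polynomials of degree $J+1$ in the $n_v=3n_\mu^2$ entries of $\Gamma$, $\Psi_0$ and $\Psi_1$. By Warren's theorem \cite{War}, $J\ge n_v$ real polynomials of degree at most $D$ in $n_v$ variables attain at most $(4\mathrm eDJ/n_v)^{n_v}$ sign vectors in $\{\pm1\}^J$. For $D=J+1$ and large $J$ this is less than $2^J$. Any sign vector that is not attained satisfies \eqref{hull}. The choice depends only on $\bar h$, so the ring is computable from \eqref{sw}.

\emph{Step 4: A strongly admissible $\kappa$ gives a stabilizing gain.} Let $u(k)=\kappa y(k)$, where $y$ is the input of the port. This is a static feedback of $x(k)$. For all delays, a hold emits one of its input values, and a selector emits an absolutely convex combination of input values multiplied by $V_0$ or $V_1$. The port emits
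\[
\frac1\nu\col(I,\nu\kappa)\,y(k-h_2(k))+\frac1\nu\sum_{0\le j\le\bar h,\ j\ne h_2(k)}\col(I,0)\,y(k-j).
\]
Every product of selector matrices from the entry to the exit equals $0$ or some $[F_\sigma\;g_\sigma]$.

Going once around the ring, there is thus a constant $D$ such that, for large $k$, the vector $y_0(k)$ is an absolutely convex combination of vectors
\[
\frac1\nu\Big((F_\sigma+\nu g_\sigma\kappa)z_0+\sum_{j=1}^{\bar h}F_\sigma z_j\Big),
\]
where every $z_j$ lies in the absolutely convex hull of $y_0(k-1),\dots,y_0(k-D)$. By \eqref{strong},
\[
\|y_0(k)\|_*\le\big(\max_\sigma\theta_\sigma\big)\max_{1\le j\le D}\|y_0(k-j)\|_* .
\]
So $y_0$ tends to zero, and all other signals follow.

In the remaining steps, $K$ is an arbitrary stabilizing gain, and we take $h_2\equiv0$.

\emph{Step 5: Bursts.} A signal carries the \emph{burst} $(\pi_0,\dots,\pi_{l-1})$ from time $t$ if $y(t+\nu j)=(-1)^j\pi_j$ for $0\le j<l$. Its other values are arbitrary.

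Let such a burst enter a hold of latency $\tau$, and set $h(t+i)=i\bmod\nu$ for $0\le i<\nu l$. The output $\hat y$ then equals $(-1)^j\pi_j$ at the times $k_j-\bar h,\dots,k_j$, where $k_j=t+\tau+\nu j+\bar h$. With $\bar\pi_j=(\pi_j+\pi_{j+1})/2$, this gives $\nabla\hat y(k_j-i)=(-1)^{j-1}\bar\pi_{j-1}$ for $0\le i\le\bar h$ and $1\le j<l$. The second stage of the unit therefore acts as follows.
\begin{itemize}
\item A selector with $o=0$ emits the burst $(V\bar\pi_0,\dots,V\bar\pi_{l-2})$ at $k_1,\dots,k_{l-1}$. Here $V=V_0$ if $h=0$ at these times, and $V=V_1$ if $h=\bar h$.
\item A copy selector with $l\ge3$ emits the burst $(\bar\pi_0,\dots,\bar\pi_{l-2},\bar\pi_{l-3},\bar\pi_{l-2})$ if $h=0$ at $k_1,\dots,k_{l-1}$ and $h=\bar h$ at $k_l$ and $k_{l+1}$.
\item The port emits the burst with entries $\col(\pi_j,u_j)$ at $k_0,\dots,k_{l-1}$, where $u_j=(-1)^ju(k_j)$.
\end{itemize}

\emph{Step 6: One round.} Let $\mathcal V$ be the subspace of states $\xi(t_0)$ with the following properties. The signal $y_0$ carries a burst of $J+4$ copies of a vector $z$ from time $t_0$, the vector $\mu$ is arbitrary, and all other stored values are zero. We use $(z,\mu)$ as coordinates on $\mathcal V$.

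For $a\in\{1,\dots,J\}$ and a mode $\sigma$, we define a delay sequence by following the burst around the ring. The \emph{window} of a hold or selector consists of the $b$ steps starting when the burst reaches its input. For the entry hold it has $4\nu$ steps. The windows are disjoint, since no latency is shorter than the corresponding window. Set
\begin{itemize}
\item $h=0,1,\dots,\bar h,0,1,\dots$ throughout the window of each hold;
\item $h=\bar h$ throughout the window of the $a$-th sign selector;
\item $h=\bar h$ at $k_1,\dots,k_{l-1}$ for the entry selector, the $\sigma$-th mode selector and the exit selector;
\item $h=\bar h$ at $k_l$ and $k_{l+1}$ for each copy selector, and $h=0$ at all other times.
\end{itemize}
All bursts have length at most $J+q+5\le n_s-2$, so the times used in Step 5 lie in the windows.

The sign units leave four copies of $s_az$. The port appends $u_0,\dots,u_3$, and the entry unit leaves three entries. The first copy unit produces a burst of the form $(\pi,\pi',\pi,\pi')$, so the second produces equal entries. Their common value is $\col(s_az,\bar u,0)$, with $\bar u=(u_0+3u_1+3u_2+u_3)/8$. After all copy units the length is $J+q+5$. The mode and exit units then return to $y_0$ a burst of $J+4$ copies of
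\begin{equation}\label{zplus}
z^+=s_aF_\sigma z+g_\sigma\bar u .
\end{equation}
The round ends at the starting time of this burst.

\emph{Step 7: The round ends in $\mathcal V$.} Group the windows into clusters. The windows from the entry hold to the exit selector form one cluster, and every other window is a cluster by itself. Consecutive clusters are at least $\tau_2-b=n_s(\tau_1+4\nu)$ steps apart.

The entry and exit selectors emit zero whenever $h=0$. So the exit selector can emit a nonzero value at time $k$ only if $h(k)\ne0$ and $h(k')\ne0$ for some $k'$ with
\[
n_i\tau_1\le k-k'\le n_i(\tau_1+4\nu).
\]
Such $k$ and $k'$ lie in the same cluster. This must be the large cluster, because $b<n_i\tau_1$. In it, all windows before that of the exit selector end within
\[
4\nu+(n_i-1)(\tau_1+2\nu)+b\le n_i\tau_1
\]
steps of the start of the cluster. Hence the exit selector emits only the new burst.

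For the same reason, the outputs of the inner stages have left $\xi$ by $\tau_2-b$ steps after the end of any cluster. The remaining values, apart from $\mu$ and the new burst, stem from the old burst through stages that look back fewer than $4\nu$ steps each. They have left $\xi$ by the end of the round, since the exit selector adds the latency $\tau_2>b+4\nu n_s$. The round thus defines a linear map $\Phi_{a,\sigma}:\mathcal V\to\mathcal V$.

\emph{Step 8: Removing the memory.} Consider first an initial state with $z=0$. Divide the time from $t_0$ until the burst reaches the port unit into $J$ slots of equal length, one for each sign unit. By Step 7, the state at the start and end of each slot lies in $\mathcal V$ and has $z=0$. The delay pattern is the same in all slots except the $a$-th, and the pattern in that slot does not depend on $a$. By time invariance, each ordinary slot acts on $\mu$ by one matrix $\Psi_0$, and the $a$-th slot acts by one matrix $\Psi_1$. After the $J$ slots, $\mu$ has become $\Psi^{(a)}\mu$.

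From then until $u_0,\dots,u_3$ are read, the delays depend on neither $a$ nor $\sigma$. Moreover, $\sigma$ affects no earlier delay. By linearity, for general $(z,\mu)$,
\[
\bar u=\kappa_az+\psi\,\Psi^{(a)}\mu ,
\]
where the row vector $\kappa_a$ is independent of $\sigma$, and the row vector $\psi$ is independent of $a$ and $\sigma$.

By \eqref{hull} there are weights $c_a\ge0$ with $\sum_ac_a=1$ and $\sum_ac_as_a\Psi^{(a)}=0$. Put
\[
\bar\Phi_\sigma=\sum_ac_as_a\Phi_{a,\sigma},\qquad\kappa=\sum_ac_as_a\kappa_a .
\]
By \eqref{zplus}, the $z$-component of $\bar\Phi_\sigma(z,\mu)$ is $(F_\sigma+g_\sigma\kappa)z$.

Since $K$ is stabilizing, the compactness argument in the proof of Theorem~\ref{T:main} shows that products of the maps $\Phi_{a,\sigma}$ decay uniformly and exponentially. Products of the $\bar\Phi_\sigma$ are absolutely convex combinations of these, so they decay too. Hence so do the products of their diagonal blocks $F_\sigma+g_\sigma\kappa$, and $\kappa$ is admissible.
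\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:und}]
Lemmas~\ref{L:pcp} and~\ref{L:ring} turn an instance of the infinite Post correspondence problem into a system \eqref{sys} that has a stabilizing gain if and only if the instance has no solution. This proves the first claim.

For the second, take $m+2n$ one-step experiments with $h_1=1$ and $h_2=0$ whose regressors form the identity matrix. Then $X_+=Z$ and $\Sigma=\{Z\}$, so the data are informative if and only if $Z$ has a stabilizing gain.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:nofinite}]
Solvability of a finite system of polynomial equations and inequalities is decidable \cite{Tarski}, so the first claim follows from Theorem~\ref{T:und}. When the tuning parameters are treated as unknowns, each level is such a system, and so are the conditions of \cite[Thm.~4.2]{RFS}. All of them are sufficient for informativity. If the second or third claim failed, finitely many of these systems would decide informativity.
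\end{proof}

\end{document}
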